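\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{algorithm}[proposition]{Algorithm}

\newcommand{\Compress}{\mathsf{Compress}}
\newcommand{\Tri}{\mathbf{Tri}}
\newcommand{\abg}{\alpha,\beta,\gamma}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bg}{\bar\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sk}{\mathcal{S}_k}

\begin{document}
\title{The exact minimal density of triangles and cycles in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the formula conjectured by Baber, Johnson and Talbot for the least triangle density of a tripartite graph whose three edge densities are given. The proof is short and does not use a computer. In the range that was open we also find all the extremal graphs and prove a stability theorem.

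More generally, for every $k\geq 3$ and every choice of the $k$ edge densities, we give a formula for the least density of transversal $k$-cycles in a subgraph of a blow-up of $C_k$.
\end{abstract}

\section{Introduction}

Razborov \cite{Raz} found the asymptotic minimum number of triangles in a graph of given edge density, and Pikhurko and Razborov \cite{PR} described the graphs that come close to this minimum. We consider the same two questions for tripartite graphs, where one density is specified for each pair of vertex classes.

The triples of densities that force a triangle were found by Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}. Baber, Johnson and Talbot \cite{BJT} then asked how many triangles are forced. In one region of densities they showed that a linear bound is exact (see Markstr\"om and Thomassen \cite{MT} for a hypergraph version). In the other region they used a computer search to reduce the problem to an optimisation over the weightings of a graph with nine vertices. They left this optimisation unsolved and conjectured its value. The conjecture is recorded as open by Guo and Markstr\"om \cite{GM}, and we know of no later progress.

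For longer cycles, earlier work concerns the threshold at which a transversal cycle must appear. Nagy \cite{Nagy} determined it for equal densities. He, Li, Liu, Wang and Xia \cite{HLLWX} determined it in general, in the language of the variable version of the local lemma. Csikv\'ari and Nagy \cite{CN} observed that Shearer's form of the local lemma \cite{She} gives a lower bound on the density of transversal copies in terms of the matching polynomial.

In this paper we prove the conjecture of Baber, Johnson and Talbot, characterise the extremal and nearly extremal graphs in its range, and extend the formula to cycles of every length. All of these results come from one inequality, which is obtained by counting pairs of cycles.

The next section states the results, and Section \ref{Sec_Key} proves the inequality. Section \ref{Sec_Tri} applies it to triangles and Section \ref{Sec_Cyc} to cycles in general. The last section lists what remains open.

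\section{Definitions and results}

Let $k\geq3$. A \emph{weighted $C_k$-partite graph} $(G,w)$ is a finite graph with vertex classes $V_j$, $j\in\mathbb{Z}_k$, whose edges all join consecutive classes, together with positive vertex weights summing to $1$ on each class. (In constructions we allow weight zero, and such vertices are discarded.) The weight of a pair, triangle or cycle is the product of the weights of its vertices, and the weight of a collection of such objects is the sum of their weights. A \emph{non-edge} always means a non-adjacent pair from consecutive classes.

A \emph{transversal} consists of one vertex $v_j$ from each class $V_j$. It is a \emph{transversal cycle} if $v_jv_{j+1}\in E(G)$ for all $j$. We write $t=t(G,w)$ for the weight of the set of transversal cycles. Uniform weights give the usual densities in simple graphs, and blowing up vertices shows that the weighted and unweighted problems are asymptotically the same (see \cite[Lemma 2.1]{BJT}).

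When $k=3$ we follow the notation of \cite{BJT}. The classes are $A,B,C$, and $\abg$ are the weights of $E(B,C)$, $E(A,C)$, $E(A,B)$ respectively. The set of weighted tripartite graphs with these edge densities is $\Tri(\abg)$, and $T_{\min}(\abg)$ is the least value of $t$ on this set. A graph attaining it is \emph{extremal}. We write $\ba=1-\alpha$, $\bb=1-\beta$, $\bg=1-\gamma$. Let
\[
R=\{(\abg)\in[0,1]^3:\alpha\beta>\bg,\ \alpha\gamma>\bb,\ \beta\gamma>\ba\},
\]
\[
\Delta=(\alpha+\beta+\gamma-2)^2-4\ba\bb\bg=(\alpha+\beta-\gamma)^2-4\alpha\beta\bg,
\]
and let $R_1$ and $R_2$ be the parts of $R$ on which $\Delta\geq0$ and $\Delta<0$. Note that $0<\abg<1$ in $R_2$. The following facts are known, and none of them depends on a computer.

\begin{theorem}[\cite{BSTT}; {\cite[Theorem 2.4 and Lemma 4.6]{BJT}}]\label{Thm_Known}
\leavevmode
\begin{enumerate}
\item[(i)] $T_{\min}(\abg)=0$ if and only if $(\abg)\notin R$.
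\item[(ii)] If $(\abg)\in R_1$ then $T_{\min}(\abg)=\alpha+\beta+\gamma-2$.
\item[(iii)] If $(\abg)\in R_2$ then a certain seven-vertex graph $H_7$ has a weighting in $\Tri(\abg)$ with $t=2\sqrt{\alpha\beta\bg}-2\bg$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{BJT} says that throughout $R$ some weighting of a nine-vertex graph $H_9$ is extremal. Our first result is Conjecture 5.1 of that paper.

\begin{theorem}\label{Thm_Main}
If $\gamma\leq\alpha,\beta$ then every graph in $\Tri(\abg)$ has $t\geq2\sqrt{\alpha\beta\bg}-2\bg$. Consequently
\[
T_{\min}(\abg)=
\begin{cases}
0,&\text{if $(\abg)\notin R$},\\
2\sqrt{\alpha\beta(1-\gamma)}+2\gamma-2,&\text{if $(\abg)\in R_2$},\\
\alpha+\beta+\gamma-2,&\text{if $(\abg)\in R_1$}.
\end{cases}
\]
\end{theorem}

Thus seven vertices always suffice in $R_2$, so no weighting of $H_9$ is an extremal graph of least order there. This is Conjecture 5.2 of \cite{BJT}.

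There are many extremal graphs besides $H_7$. Say that a weighted tripartite graph has \emph{type $(x,y)$} if its classes have partitions $A^+\cup A^-$, $B^+\cup B^-$, $C^+\cup C^-$ with $w(A^+)=x$ and $w(B^-)=y$ such that
\begin{itemize}
\item the pairs $(A^+,B^-)$, $(B^+,C^-)$, $(C^+,A^-)$ span no edges;
\item the pairs $(A^-,C^-)$ and $(B^+,C^+)$ span arbitrary bipartite graphs;
\item all other pairs of parts from different classes span complete bipartite graphs.
\end{itemize}

\begin{theorem}\label{Thm_Stab}
Let $(\abg)\in R_2$ with $\gamma\leq\alpha,\beta$, and put $x_*=\sqrt{\beta\bg/\alpha}$ and $y_*=\sqrt{\alpha\bg/\beta}$. There is a constant $K=K(\abg)$ such that the following hold for every $(G,w)\in\Tri(\abg)$, up to a permutation of the classes that leaves $(\abg)$ unchanged.
\begin{enumerate}
\item[(i)] $(G,w)$ is extremal if and only if it has type $(x_*,y_*)$.
\item[(ii)] If $t(G,w)\leq T_{\min}(\abg)+\eps$ then adding and deleting edges of total weight at most $K\sqrt\eps$ gives a graph of type $(x,y)$ with $|x-x_*|,|y-y_*|\leq K\sqrt\eps$.
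\end{enumerate}
\end{theorem}

The order $\sqrt\eps$ is the right one. In $H_7$ the weight $x$ of $A^+$ can be varied near $x_*$ with the edge densities fixed, and then $t=\alpha x+\beta\bg/x-2\bg$ exceeds the minimum by only $O((x-x_*)^2)$.

For general $k$ let $p_j$ be the weight of the non-edges between $V_j$ and $V_{j+1}$. We call $p=(p_j)$ the \emph{non-edge densities}, and let $T_k(p)$ be the infimum of $t$ over graphs with these non-edge densities.

Extend $p_j$ periodically to all integers $j$. For $a\leq b+1$ let $Z[a,b]$ be the sum, over all matchings in the path $a,a+1,\dots,b$, of the product of $-p_i$ over the edges $\{i,i+1\}$ of the matching. Thus $Z[a,a-1]=Z[a,a]=1$, and for $a\leq b$
\begin{equation}\label{Eq_Rec}
\begin{aligned}
Z[a,b+1]&=Z[a,b]-p_bZ[a,b-1],\\
Z[a-1,b]&=Z[a,b]-p_{a-1}Z[a+1,b].
\end{aligned}
\end{equation}
Let $Z$ be the corresponding sum over matchings in the cycle $C_k$, and put
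\[
\Pi=\prod_{j\in\mathbb{Z}_k}p_j,\qquad \rho_j=p_{j-1}p_jZ[j+2,j+k-2],\qquad\rho=\min_j\rho_j.
\]
Separating the matchings that use both end edges of the path gives
\begin{equation}\label{Eq_Cut}
Z[j,j+k]=Z+\rho_j.
\end{equation}
Finally let $\Sk$ be the set of $p\in[0,1]^k$ such that $Z[a,b]>0$ whenever $a\leq b\leq a+k$.

\begin{theorem}\label{Thm_Cyc}
For every $k\geq3$ and $p\in[0,1]^k$,
\[
T_k(p)=
\begin{cases}
0,&\text{if $p\notin\Sk$},\\[2pt]
\dfrac2\rho\Bigl(\sqrt{\Pi(\Pi+\rho Z+\rho^2)}-\Pi\Bigr),&\text{if $p\in\Sk$ and $Z<2\sqrt\Pi$},\\[8pt]
Z,&\text{if $p\in\Sk$ and $Z\geq2\sqrt\Pi$}.
\end{cases}
\]
\end{theorem}

In the middle case $\Pi$ and $\rho$ are positive, since $p_j=0$ would give $Z=Z[j+1,j+k]>0$. The value there is the positive root of
\begin{equation}\label{Eq_Quad}
t+\frac{\rho t^2}{4\Pi}=Z+\rho.
\end{equation}

For $k=3$ the set $\Sk$ corresponds to $R$. We have $Z=\alpha+\beta+\gamma-2$ and $\Delta=Z^2-4\Pi$, while $\rho=\ba\bb$ if $\gamma$ is the least density. Since $Z>-\rho\geq-2\sqrt\Pi$ on $R$, we recover the formula of Theorem \ref{Thm_Main}. For $k=4$, with all edge densities equal to $d\in[2/3,3/4]$, the minimum is $2(1-d)(3d-2)$.

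To state the inequality behind these results, let $n_-(v)$ and $n_+(v)$ be the weights of the non-neighbours of $v\in V_j$ in $V_{j-1}$ and $V_{j+1}$, and put
\[
e_j=\sum_{v\in V_j}w(v)n_-(v)n_+(v),\qquad q_j=\prod_{i\neq j-1,j}p_i.
\]
So $e_j$ is the density of paths of two non-edges with centre in $V_j$. When $k=3$ we write $e_A,e_B,e_C$.

\begin{theorem}\label{Thm_Key}
Every weighted $C_k$-partite graph satisfies
\begin{equation}\label{Eq_Key}
\frac{t^2}4+\sum_jq_je_j\geq\Pi.
\end{equation}
When $k=3$ we have, more strongly,
\begin{equation}\label{Eq_Key3}
\frac{t^2}4+\ba e_A+\bb e_B+\bg e_C\geq\ba\bb\bg+\frac{e_Ae_B+e_Be_C+e_Ce_A}3.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{Thm_Key} (pairs of cycles)}\label{Sec_Key}

\subsection{Monotone graphs}

Write $\Gamma_i(v)$ for the set of neighbours of $v$ in $V_i$. A linear order on $V_j$ is \emph{monotone} if $v<v'$ implies
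\[
\Gamma_{j-1}(v)\subseteq\Gamma_{j-1}(v')\quad\text{and}\quad\Gamma_{j+1}(v)\supseteq\Gamma_{j+1}(v').
\]
A graph is \emph{monotone} if each class has such an order. The model to have in mind is a cycle of dice, with $v\in V_j$ joined to $v'\in V_{j+1}$ when $v\leq v'$, as in Trybu\l a's work on nontransitive random variables \cite{Try}. The following rearrangement, of a standard kind, produces monotone graphs.

\begin{algorithm}[$\Compress$]
The input is a weighted $C_k$-partite graph and a class $V_j$.
\begin{itemize}
\item For $u\in V_{j-1}$ let $I_u=[0,n_+(u))$. For $u\in V_{j+1}$ let $I_u=[1-n_-(u),1)$.
\item The endpoints of these intervals cut $[0,1)$ into finitely many pieces. Replace $V_j$ by the set of pieces, weighted by length and ordered from left to right.
\item Join a piece to $u\in V_{j-1}\cup V_{j+1}$ unless it is contained in $I_u$.
\end{itemize}
\end{algorithm}

\begin{lemma}\label{Lem_Compress}
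Applying $\Compress$ to $V_j$ preserves every $p_i$, preserves $e_i$ for $i\neq j$, and does not increase $e_j$ or $t$. Applying it to each class in turn gives a monotone graph.
\end{lemma}

\begin{proof}
The values $n_\pm$ of vertices outside $V_j$ do not change, which gives the claims about $p_i$ and $e_i$. Let $u\in V_{j-1}$ and $v\in V_{j+1}$, and put $s=n_+(u)+n_-(v)$. Their common neighbours in $V_j$ have weight at least $\max\{1-s,0\}$, and their common non-neighbours have weight at least $\max\{s-1,0\}$. After compression both bounds are equalities. Hence $t$ and $e_j$ do not increase.

The order on the new class is monotone. The new neighbourhoods in $V_j$ of the vertices of $V_{j-1}$ are nested and have the same weights as before, and likewise for $V_{j+1}$. So a monotone order on any other class stays monotone.
\end{proof}

\subsection{Counting}

We need a weighted form of the Moon--Moser inequality \cite{MM}.

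\begin{lemma}\label{Lem_MM}
If the vertices, edges and triangles of a vertex-weighted graph have total weights $t$, $M$ and $\sigma$, then $M\leq t^2/4+\sigma^{2/3}$.
\end{lemma}

\begin{proof}
Suppose that $s=M-t^2/4>0$, and let $d(x)$ be the weight of the neighbourhood of $x$. The ends of an edge $xy$ have common neighbours of weight at least $d(x)+d(y)-t$. Summing over edges and using the Cauchy--Schwarz inequality,
\[
3\sigma\geq\sum_xw(x)d(x)^2-tM\geq\frac{4M^2}t-tM=\frac{4Ms}t.
\]
Since $M=s+t^2/4\geq t\sqrt s$, we get $\sigma\geq s^{3/2}$.
\end{proof}

Now fix a monotone graph $(G,w)$. Choose transversals $u=(u_j)$ and $v=(v_j)$ at random according to $w$, with all $2k$ vertices independent. Write $u\to v$ if $u_jv_{j+1}$ is a non-edge for every $j$. This event has probability $\Pi$. Let $N_j$ be the event that $u\to v$ and at least one of $u_{j-1}u_j$ and $v_jv_{j+1}$ is a non-edge. Put
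\[
g_j=e_je_{j+1}\prod_{i\neq j-1,j,j+1}p_i.
\]

\begin{lemma}\label{Lem_Events}
For every $j$ we have $\Prob(N_j)\leq q_je_j$ and $\Prob(N_j\cap N_{j+1})\geq g_j$.
\end{lemma}

\begin{proof}
We may take $j=1$. Fix $u_0$ and $v_2$, and let $X$ and $Y$ be their sets of non-neighbours in $V_1$. The event $N_1$ requires that $v_1\in X$ and $u_1\in Y$, and that at least one of these two vertices lies in $X\cap Y$. This has probability
\[
w(X)w(Y)-w(X\setminus Y)w(Y\setminus X)=w(X\cap Y)\,w(X\cup Y)\leq w(X\cap Y).
\]
The mean of $w(X\cap Y)$ is $e_1$. The pairs $u_iv_{i+1}$ with $i\neq0,1$ involve other random vertices and contribute the factor $q_1$. This proves the first bound.

Let $F$ be the event that
\[
u_0v_1,\quad v_1v_2,\quad u_1u_2,\quad u_2v_3\quad\text{and}\quad u_iv_{i+1}\ \ (i\neq0,1,2)
\]
are all non-edges. Then $\Prob(F)=g_1$. An outcome in $F$ for which $u_1v_2$ is a non-edge lies in $N_1\cap N_2$, and we map it to itself.

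If instead $u_1v_2$ is an edge, then $u_1<v_1$ by monotonicity. Hence $u_0u_1$ and $v_1u_2$ are non-edges. Exchanging $u_1$ and $v_1$ now gives an outcome in $N_1\cap N_2$ in which $v_1v_2$ is an edge, and which therefore lies outside $F$. We have defined a probability-preserving injection from $F$ to $N_1\cap N_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Key}]
Suppose first that $G$ is monotone. Let $M$ be the probability that $u\to v$ and both $u$ and $v$ are transversal cycles, so that $M=\Pi-\Prob(\bigcup_jN_j)$. Choose $i$ with $g_i$ least, and list the events in the order $N_{i+1},N_{i+2},\dots,N_{i+k}$. Removing from each event its intersection with the previous one (this is Hunter's bound \cite{Hun}) and using Lemma \ref{Lem_Events}, we obtain
\begin{equation}\label{Eq_Mlow}
M\geq\Pi-\sum_jq_je_j+\Bigl(1-\frac1k\Bigr)\sum_jg_j.
\end{equation}

Consider the relation $\to$ on the set of transversal cycles. If $u\to v$ then $v_0v_1$ is an edge and $u_0v_1$ is not, so $u_0>v_0$. The relation is therefore an acyclic orientation of a simple graph $D$, whose vertices have total weight $t$ and whose edges have total weight $M$.

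Every triangle of $D$ contains a directed path $u\to v\to z$. For three independent random transversals, $u\to v\to z$ says that $u_{j-1}v_j$ and $v_jz_{j+1}$ are non-edges for each $j$, and these are $k$ independent events. So the triangles of $D$ have weight at most $\prod_je_j$.

On each class $n_-$ is decreasing and $n_+$ is increasing, so Chebyshev's sum inequality gives $e_j\leq p_{j-1}p_j$. In particular $(\prod_je_j)^{2/3}\leq\Pi^{4/3}\leq\Pi$. Lemma \ref{Lem_MM} and the AM--GM inequality now yield
\[
M-\frac{t^2}4\leq\Bigl(\prod_je_j\Bigr)^{2/3}\leq\Bigl(\prod_je_j\Bigr)^{2/k}\Pi^{(k-3)/k}=\Bigl(\prod_jg_j\Bigr)^{1/k}\leq\frac1k\sum_jg_j.
\]
Together with (\ref{Eq_Mlow}) this gives
\[
\frac{t^2}4+\sum_jq_je_j\geq\Pi+\Bigl(1-\frac2k\Bigr)\sum_jg_j,
\]
which contains both (\ref{Eq_Key}) and (\ref{Eq_Key3}).

For a general graph, Lemma \ref{Lem_Compress} gives a monotone graph with the same $p$ in which $t$ and all the $e_j$ are no larger. So (\ref{Eq_Key}) holds for the original graph. The same is true of (\ref{Eq_Key3}), because the difference of its two sides is increasing in each of $t,e_A,e_B,e_C$ on the relevant range. For example its derivative in $e_A$ is $\ba-(e_B+e_C)/3$, and $e_B,e_C\leq\ba$.
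\end{proof}

\section{Proof of Theorems \ref{Thm_Main} and \ref{Thm_Stab} (the region $R_2$)}\label{Sec_Tri}

Let $(G,w)\in\Tri(\abg)$ and $Z=\alpha+\beta+\gamma-2$. If $\nu$ is the weight of the transversals spanning no edge, then inclusion--exclusion gives
\begin{equation}\label{Eq_IE3}
t=Z+e_A+e_B+e_C-\nu.
\end{equation}
Put
\[
m=\max\{\ba,\bb,\bg\},\qquad\Lambda=\frac{t^2}4+m(t-Z)-\ba\bb\bg.
\]
Both quantities are unchanged by permuting the classes.

\begin{lemma}\label{Lem_Lambda}
For every weighted tripartite graph, and every labelling of its classes,
\[
2\Lambda\geq m(1-m)\Bigl((m-\ba)e_A+\frac{e_Ae_B}3\Bigr)\geq0.
\]
\end{lemma}

\begin{proof}
Apply $\Compress$ to $C$, and then add every non-edge between $A$ and $B$ whose ends have no common neighbour in $C$. Let $\mu$ be the weight of the added edges, and use primes for the resulting graph. By Lemma \ref{Lem_Compress},
\[
t'\leq t,\qquad\bg'=\bg-\mu,\qquad e_A\leq e_A'+\mu,\qquad e_B\leq e_B'+\mu.
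\]
If $a\in A$ and $b\in B$ have a common neighbour in the compressed class then $I_a\cap I_b=\emptyset$, so they have no common non-neighbour there. Hence $\nu'=0$, and (\ref{Eq_IE3}) gives
\[
t-Z\geq t'-Z=\mu+e_A'+e_B'+e_C'.
\]
Substituting this into $\Lambda$ and applying (\ref{Eq_Key3}) to the new graph,
\[
\Lambda\geq(m-\ba\bb)\mu+(m-\ba)e_A'+\frac{e_A'e_B'}3.
\]
The lemma follows, since $m-\ba\bb\geq m(1-m)$ and
\[
(m-\ba)e_A+\frac{e_Ae_B}3\leq(m-\ba)e_A'+\frac{e_A'e_B'}3+2\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
If $\gamma\leq\alpha,\beta$ then $m=\bg$. Since $Z+\ba\bb=\alpha\beta-\bg$, we have
\begin{equation}\label{Eq_Lambda}
4\Lambda=(t+2\bg)^2-4\alpha\beta\bg.
\end{equation}
This is non-negative by Lemma \ref{Lem_Lambda}, which proves the lower bound. The formula now follows from Theorem \ref{Thm_Known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Stab}]
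Write $T=T_{\min}(\abg)$. In a graph of type $(x_*,y_*)$ every triangle lies in $A^+\times B^+\times C$ or $A^-\times B^-\times C$, so $t=x_*(\alpha-y_*)+y_*(\beta-x_*)=T$. The converse is the case $\eps=0$ of (ii), so it remains to prove (ii). Implied constants below depend only on $(\abg)$. By enlarging $K$ we may assume that $\eps$ is small.

\medskip
\textit{Step 1: Two of $e_A,e_B,e_C$ are small.}
By (\ref{Eq_Lambda}) we have $\Lambda=O(\eps)$. Since $\Delta<0$ we have $T>Z$, and (\ref{Eq_IE3}) gives $e_A+e_B+e_C\geq T-Z$. Relabel the classes so that $e_C\geq(T-Z)/3$. As $0<m<1$, Lemma \ref{Lem_Lambda} shows that $e_Ae_C$, $e_Be_C$ and $(m-\bg)e_C$ are all $O(\eps)$. Hence
\[
e_A+e_B=O(\eps),
\]
and, since $\eps$ is small, $\bg=m$ in the new labelling too. After exchanging $A$ and $B$ if necessary, the relabelling leaves $(\abg)$ unchanged.

\medskip
\textit{Step 2: Partitioning $A$ and $B$.}
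For $v\in A\cup B$ let $s(v)$ and $l(v)$ be the smaller and the larger of $n_-(v),n_+(v)$. Then
\begin{equation}\label{Eq_sl}
\sum_{v\in A\cup B}w(v)s(v)l(v)=e_A+e_B=O(\eps).
\end{equation}
For each such $v$ choose a class in which its non-neighbours have weight $s(v)$, and join $v$ to the whole of that class. Let $A^+\subseteq A$ and $B^-\subseteq B$ consist of the vertices that chose $C$, and let $A^-$ and $B^+$ consist of the others. Call the new graph $G'$, and use primes for its parameters. The added edges have weight
\[
\mu\leq\sum_{v\in A\cup B}w(v)s(v)=O(\sqrt\eps),
\]
by (\ref{Eq_sl}) and the Cauchy--Schwarz inequality.

Put $x=w(A^+)$ and $y=w(B^-)$. All non-edges of $G'$ between $A$ and $B$ lie in $A^+\times B^-$, so the edges there have weight $r=xy-\bg'$. Let $t^*$ be the weight of the triangles of $G'$ in $A^-\times B^+\times C$. Then
\[
t'=r+x(\alpha'-y)+y(\beta'-x)+t^*,
\]
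which rearranges to
\[
t'-2\sqrt{\alpha'\beta'\bg'}+2\bg'=\bigl(\sqrt{x\alpha'}-\sqrt{y\beta'}\bigr)^2+\biggl(\frac{2\sqrt{\alpha'\beta'}}{\sqrt{xy}+\sqrt{\bg'}}-1\biggr)r+t^*.
\]
The left side is at most $O(\eps+\mu)$. Since $xy\leq\alpha'\beta'$ and $\bg'\leq\bg<\alpha\beta\leq\alpha'\beta'$, the coefficient of $r$ is bounded below by a positive constant. So each term on the right is $O(\eps+\mu)$, and we conclude that
\begin{equation}\label{Eq_Small}
r+t^*=O(\eps+\mu),\qquad|x-x_*|+|y-y_*|=O(\sqrt{\eps+\mu}).
\end{equation}

\medskip
\textit{Step 3: In fact $\mu=O(\eps)$.}
Let $\xi=\frac13\min\{x_*,y_*,\beta-x_*,\alpha-y_*\}$, which is positive because $\bg<\alpha\beta$. By (\ref{Eq_Small}) each of $x$, $y$, $\beta'-x$, $\alpha'-y$ is at least $2\xi$. Let $W=\{v\in A\cup B:l(v)\leq\xi\}$.

A vertex of $W\cap A^+$ has neighbours in $B^-$ of weight at least $\xi$. The edges of $G'$ between $B^+$ and $C$ have weight $\alpha'-y\geq2\xi$, so a vertex of $W\cap A^-$ forms triangles with a set of them of weight at least $\xi$. Thus $\xi w(W\cap A)\leq r+t^*$, and the same holds for $B$. Hence $w(W)=O(\eps+\mu)$. Using (\ref{Eq_sl}) separately outside and inside $W$,
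\[
\mu\leq\frac{e_A+e_B}\xi+\sqrt{w(W)(e_A+e_B)}=O\bigl(\eps+\sqrt{\eps(\eps+\mu)}\bigr).
\]
It follows that $\mu=O(\eps)$.

\medskip
\textit{Step 4: Partitioning $C$.}
For $c\in C$ let $d_1(c)$ and $d_2(c)$ be the weights of its neighbours in $A^-$ and in $B^+$, in the graph $G'$. Since $A^-$ is completely joined to $B^+$, we have $t^*=\sum_cw(c)d_1(c)d_2(c)$. Put $c$ in $C^+$ if $d_1(c)\leq d_2(c)$, and in $C^-$ otherwise. The edges in $(C^+,A^-)$ and $(B^+,C^-)$ have total weight at most $\sqrt{t^*}$. Deleting these, and the edges in $(A^+,B^-)$, leaves a graph of type $(x,y)$. The required bounds follow from (\ref{Eq_Small}) and Step 3.
\end{proof}

\section{Proof of Theorem \ref{Thm_Cyc} (cycles of any length)}\label{Sec_Cyc}

A \emph{gap} in $G$ is a sequence $x_i\in V_i,\dots,x_{i+3}\in V_{i+3}$ in which all three consecutive pairs are non-edges. (When $k=3$ we allow $x_{i+3}=x_i$.) For a graph without gaps, inclusion--exclusion over the $k$ pairs of a random transversal takes a simple form:
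\begin{equation}\label{Eq_Poly}
t=\sum_{\mathcal P}\ \prod_{\{i,i+1\}\in\mathcal P}(-p_i)\prod_{\{j-1,j,j+1\}\in\mathcal P}e_j.
\end{equation}
Here $\mathcal P$ runs over all families of vertex-disjoint paths in $C_k$ with one or two edges, and a two-edge path with centre $j$ contributes $e_j$.

We first give the constructions. We then prove the lower bound by reducing to graphs without gaps.

\subsection{Constructions}\label{Sec_Constr}

Given $x_0,\dots,x_k\in[0,1]$ with $x_k\leq x_0$, define a graph $L$ as follows.
\begin{itemize}
\item For $1\leq j\leq k-1$, the class $V_j$ has vertices $j^+,j^-$ with weights $x_j,1-x_j$.
\item The class $V_0$ has vertices $0^+,0^\circ,0^-$ with weights $x_k,x_0-x_k,1-x_0$.
\item The non-edges are $j^+(j+1)^-$ for $j\in\mathbb{Z}_k$, together with $(k-1)^+0^\circ$ and $0^\circ1^-$.
\end{itemize}
For $k=3$ this is the graph $H_7$. Its non-edge densities are $p_j=x_j(1-x_{j+1})$ for $0\leq j\leq k-1$. It has just two transversal cycles, of weights
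\[
t^+=x_1x_2\cdots x_k,\qquad t^-=(1-x_0)(1-x_1)\cdots(1-x_{k-1}).
\]
Only $0^\circ$ has non-neighbours on both sides. So $L$ has no gaps, $e_j=0$ for $j\neq0$, and $e_0=x_{k-1}(x_0-x_k)(1-x_1)$. If $\Pi>0$, put
\[
\kappa=\frac{e_0}{p_{k-1}p_0}=\frac{x_0-x_k}{x_0(1-x_k)}.
\]
Then (\ref{Eq_Poly}) and direct multiplication give
\begin{equation}\label{Eq_L}
t^++t^-=Z+\rho_0\kappa,\qquad t^+t^-=\Pi(1-\kappa).
\end{equation}

\begin{lemma}\label{Lem_Upper}
For every $p\in[0,1]^k$ some graph with non-edge densities $p$ attains the value stated in Theorem \ref{Thm_Cyc}.
\end{lemma}

\begin{proof}
\textit{Case 1: $p\notin\Sk$.}
After rotating the indices, there is a least $b$ with $1\leq b\leq k$ and $Z[0,b]\leq0$. Take $x_j=Z[0,j]/Z[0,j-1]$ for $0\leq j<b$, and $x_j=0$ for $j\geq b$. By (\ref{Eq_Rec}) these lie in $[0,1]$ and $x_j(1-x_{j+1})\leq p_j$ for all $j$. As $x_0=1$ and $x_k=0$, the graph $L$ has $t=0$. Splitting vertices and deleting edges raises its non-edge densities to exactly $p$.

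\medskip
\textit{Case 2: $p\in\Sk$ and $\Pi=0$.}
Rotate so that $p_{k-1}=0$, and take $x_j=Z[0,j]/Z[0,j-1]$ for $0\leq j\leq k$. Then $x_0=x_k=1$, the non-edge densities are $p$, and $t=Z[0,k]=Z$ by (\ref{Eq_Cut}).

\medskip
\textit{Case 3: $p\in\Sk$ and $\Pi>0$.}
Rotate so that $\rho_0=\rho$. Let $x_1$ range over
\[
I=\bigl[\,1-Z[1,k]/Z[2,k],\ 1-p_0\,\bigr],
\]
which has positive length because $Z[0,k]>0$. Define $x_0=p_0/(1-x_1)$ and $x_{j+1}=1-p_j/x_j$ for $1\leq j<k$.

At the left end of $I$, (\ref{Eq_Rec}) gives $x_j=1-Z[j,k]/Z[j+1,k]$ for $1\leq j\leq k$. This is positive for $j<k$ and zero for $j=k$. All the $x_j$ increase with $x_1$, and $x_0=1$ at the right end. So throughout $I$ they are continuous, with $x_0\in(0,1]$, $x_k\in[0,1)$ and the others in $(0,1)$. In particular $x_0>x_k$ at the left end.

Suppose that $x_0=x_k$ somewhere in $I$. There $\kappa=0$, and (\ref{Eq_L}) gives $t=Z$ and $Z\geq2\sqrt\Pi$, as required.

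Otherwise $x_0>x_k$ on all of $I$. We have $t^+=0$ at the left end and $t^-=0$ at the right end, so $t^+=t^-$ at some point. There (\ref{Eq_L}) reads $t=Z+\rho\kappa$ and $t^2=4\Pi(1-\kappa)$, with $\kappa>0$. Hence $Z<t<2\sqrt\Pi$, and $t$ is the positive root of (\ref{Eq_Quad}).
\end{proof}

\subsection{The lower bound}

For $p\in\Sk$ and $t\geq0$, call the pair $(p,t)$ \emph{good} if there is a $\delta\geq0$ such that
\[
t\geq Z+\rho\delta\qquad\text{and}\qquad t^2\geq4\Pi(1-\delta).
\]
Say that $(G,w)$ \emph{lies below $p$} if its non-edge densities $\hat p$ satisfy $\hat p_j<p_j$ for all $j$. In this subsection $Z$, $\rho$ and $\Pi$ are computed from $p$, not from $\hat p$.

\begin{proposition}\label{Prop_Good}
If $p\in\Sk$ and $(G,w)$ lies below $p$, then $(p,t(G,w))$ is good.
\end{proposition}

We prove this by induction, using two lemmas. The first deals with the base case.

\begin{lemma}\label{Lem_NoGap}
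Proposition \ref{Prop_Good} holds for graphs without gaps.
\end{lemma}

\begin{proof}
Write $\hat p_i=(1-\eta_i)p_i$ and $e_j=\kappa_jp_{j-1}p_j$, and let $\delta=\sum_i\eta_i+\sum_j\kappa_j$. By (\ref{Eq_Key}),
\[
\frac{t^2}4\geq\Pi\prod_i(1-\eta_i)-\Pi\sum_j\kappa_j\geq\Pi(1-\delta).
\]

Now apply (\ref{Eq_Poly}) to $G$, and expand each factor $-\hat p_i$ as $-p_i+\eta_ip_i$. Call a path \emph{marked} if it contributes $\eta_ip_i$ or $e_j$, and group the terms according to their set of marked paths. The terms with no marked path sum to $Z$. For any non-empty set of marked paths, summing over the unmarked edges gives a product of factors $Z[a,b]$, one for each remaining arc of the cycle, and these are positive. Keeping only the groups with at most one marked path,
\[
t\geq Z+\sum_i\eta_ip_iZ[i+2,i+k-1]+\sum_j\kappa_j\rho_j.
\]
By (\ref{Eq_Rec}) we have $p_iZ[i+2,i+k-1]=\rho_i+p_iZ[i+2,i+k]\geq\rho_i$. Hence $t\geq Z+\rho\delta$.
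\end{proof}

The second lemma allows us to discard vertices that are isolated on one side. The rescaling in its proof resembles the removal of leaves in \cite{CN}.

\begin{lemma}\label{Lem_Delete}
Suppose that $(G,w)$ lies below $p\in\Sk$, and that $U\subseteq V_j$ sends no edges to one of the two neighbouring classes. Let $(G',w')$ be obtained by deleting $U$ and rescaling the weights in $V_j$. Then $(G',w')$ lies below some $p'\in\Sk$ such that, if $(p',t(G',w'))$ is good, so is $(p,t(G,w))$.
\end{lemma}

\begin{proof}
All the definitions are invariant under rotations and reflections of $C_k$, so we may assume that $U\subseteq V_1$ sends no edges to $V_0$. Let $\omega=w(U)$, so that $\omega<p_0<1$, and let $\eta=\omega/p_0$. Define
\[
p_0'=\frac{p_0-\omega}{1-\omega},\qquad p_1'=\frac{p_1}{1-\omega},\qquad p_i'=p_i\quad(i\neq0,1).
\]
Use primes for quantities computed from $p'$ or $G'$. Then $G'$ lies below $p'$, and
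\begin{equation}\label{Eq_D1}
(1-\omega)t'=t,\qquad(1-\omega)^2\Pi'=(1-\eta)\Pi.
\end{equation}

Consider an interval $[a,b]$ with $b-a\leq k-1$. If it contains no integer congruent to $1$ modulo $k$, then $Z'[a,b]=Z[a,b]$. Otherwise we may assume that $a\leq1\leq b$. Sorting matchings by whether and how they cover the vertex $1$, we find
\[
(1-\omega)Z'[a,b]=
\begin{cases}
Z[a,b]+\omega\bigl(Z[a,-1]-Z[a,0]\bigr)Z[2,b],&\text{if $a\leq0$},\\
Z[1,b]-\omega Z[2,b],&\text{if $a=1$}.
\end{cases}
\]
By (\ref{Eq_Rec}) the first expression is at least $Z[a,b]$, and the second equals $(1-\eta)Z[1,b]+\eta Z[0,b]$. So in both cases
\begin{equation}\label{Eq_D2}
(1-\omega)Z'[a,b]\geq(1-\eta)Z[a,b]>0.
\end{equation}
The same calculation on the cycle gives
\begin{equation}\label{Eq_D3}
(1-\omega)Z'=Z+\omega\bigl(Z[2,k-1]-Z[2,k]\bigr)=Z+\eta\rho_0.
\end{equation}

We also have
\begin{equation}\label{Eq_D4}
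(1-\omega)\rho_j'\geq(1-\eta)\rho_j\qquad\text{for all $j$}.
\end{equation}
Indeed, for $j=0,1,2$ the left side equals $(1-\eta)\rho_0$, $(1-\eta)\rho_1/(1-\omega)$ and $\rho_2$ respectively. For $3\leq j\leq k-1$ the interval $[j+2,j+k-2]$ contains $k+1$, and (\ref{Eq_D2}) applies.

Now (\ref{Eq_Cut}), (\ref{Eq_D3}) and (\ref{Eq_D4}) give
\[
(1-\omega)Z'[j,j+k]\geq\eta(Z+\rho_0)+(1-\eta)(Z+\rho_j)>0.
\]
With (\ref{Eq_D2}) this shows that $p'\in\Sk$.

Finally, suppose that $\delta'$ witnesses that $(p',t')$ is good, and put $\delta=\eta+(1-\eta)\delta'$. By (\ref{Eq_D1}), (\ref{Eq_D3}) and (\ref{Eq_D4}),
\[
t\geq Z+\eta\rho_0+(1-\eta)\rho\delta'\geq Z+\rho\delta,\qquad t^2\geq4\Pi(1-\eta)(1-\delta')=4\Pi(1-\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_Good}]
A good pair stays good when $t$ increases. So by Lemma \ref{Lem_Compress} we may assume that $G$ is monotone.

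We may also assume that each class has at most three vertices, by the convexity argument of \cite{BSTT} and \cite[Lemma 4.11]{BJT}. Indeed, with all other weights fixed, $t$ is linear in the weights on $V_j$. These weights are subject to three linear equations, which fix their sum, $\hat p_{j-1}$ and $\hat p_j$. So $t$ is minimised by a weighting supported on at most three vertices of $V_j$. Deleting the other vertices preserves monotonicity.

For monotone graphs with at most three vertices in each class we use induction on the number of vertices, for all $p$ simultaneously. If $G$ has no gaps, apply Lemma \ref{Lem_NoGap}. If some vertex has no neighbours in a neighbouring class, apply Lemma \ref{Lem_Delete} and the induction hypothesis. So assume that every vertex has neighbours on both sides and that, after rotation, $x_0,x_1,x_2,x_3$ is a gap.

By monotonicity, the greatest vertex of each class $V_j$ is joined to all of $V_{j-1}$, and the least is joined to all of $V_{j+1}$. Hence $V_1$ and $V_2$ each have three vertices, and $x_1$ and $x_2$ are their middle vertices. Let $y_1$ and $y_2$ be their greatest vertices. As $x_1x_2$ is a non-edge, we have
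\[
\Gamma_2(x_1)=\Gamma_2(y_1)=\{y_2\}.
\]
Let $U_0$ be the set of non-neighbours of $x_1$ in $V_0$. Each vertex of $U_0$ has $y_1$ as its only neighbour in $V_1$, and each other vertex of $V_0$ is joined to both $x_1$ and $y_1$.

We now merge and split vertices, as in \cite{BJT}. Put $\theta=w(x_1)/(w(x_1)+w(y_1))$. Delete $x_1$ and add its weight to $y_1$. For each $u\in U_0$, move a proportion $\theta$ of its weight to a new vertex $u^*\in V_0$ that has the same neighbours as $u$ in $V_{-1}$ and no neighbours in $V_1$. Since
\[
(1-\theta)w(u)\bigl(w(x_1)+w(y_1)\bigr)=w(u)w(y_1),
\]
and $x_1$ and $y_1$ have the same neighbours in $V_2$, this changes neither $t$ nor any edge density.

Apply Lemma \ref{Lem_Delete} to the new graph with $U=\{u^*:u\in U_0\}$. What remains is a weighting of $G-x_1$. This graph is monotone and has fewer vertices than $G$, so the induction hypothesis completes the proof.
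\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Cyc}]
The upper bounds are given by Lemma \ref{Lem_Upper}. Let $(G,w)$ have non-edge densities $p\in\Sk$. For small $\zeta>0$ it lies below $p+(\zeta,\dots,\zeta)$, which is still in $\Sk$. Apply Proposition \ref{Prop_Good} to this vector, eliminate $\delta$, and let $\zeta\to0$. We obtain $t\geq Z$ and, when $\Pi>0$,
\[
t+\frac{\rho t^2}{4\Pi}\geq Z+\rho.
\]
The left side is increasing in $t\geq0$, so $t$ is at least the positive root of (\ref{Eq_Quad}).
\end{proof}

\section{Conjectures}

We have not classified the extremal graphs for $k\geq4$. The graph $L$ of Section \ref{Sec_Constr} has non-edge paths of length two centred in only one class, and we expect this to be necessary.

\begin{conjecture}
Let $k\geq4$, $p\in\Sk$ and $Z<2\sqrt\Pi$. If a weighted $C_k$-partite graph with non-edge densities $p$ has $t=T_k(p)$, then $e_j>0$ for exactly one $j$, and this $j$ satisfies $\rho_j=\rho$.
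\end{conjecture}

The corresponding statement for $k=3$ follows from Step 1 in the proof of Theorem \ref{Thm_Stab}.

It would also be interesting to find the least density of transversal copies of $K_4$ in a $4$-partite graph with given edge densities. Our method does not apply directly to this problem, because $\Compress$ relies on each class being joined to only two others.

\end{document}
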